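\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\one}{\mathbf{1}}

\title[Lines on cubic fourfolds with many cubic scrolls]{Birational models of Fano varieties of lines on cubic fourfolds with many cubic scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fano variety of lines on a very general cubic fourfold with a symplectic involution has exactly $122753$ birational hyperk\"ahler models, and we describe them by root subsystems of $E_8$. For a very general cubic with an azygetic pair of cubic scrolls there are seven models, which completes the census for pairs of scrolls. For every smooth cubic fourfold without a plane, we find all relations among the birational involutions attached to its scroll classes. When these classes and the square of the hyperplane class generate the algebraic lattice, the involutions generate a subgroup of finite index in the birational automorphism group for exactly six lattices.
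\end{abstract}

\maketitle

\section{Introduction}

The lines on a smooth complex cubic fourfold $X$ form a hyperk\"ahler fourfold $F$ \cite{BD}, and surfaces in $X$ give rise to birational transformations of $F$. A basic example is a cubic scroll. Hassett and Tschinkel \cite{HT10} showed that it produces a Lagrangian plane in $F$, which can be flopped, and a birational involution of $F$.

Brooke, Frei, Marquand and Qin \cite{BFMQ} counted the birational hyperk\"ahler models of $F$ for very general cubics with few scrolls. They found three models for one scroll, five for a syzygetic pair ($T_1\cdot T_2=3$), and eight for a non-syzygetic pair ($T_1\cdot T_2=1$ or $5$). In these cases they proved that the scroll involutions generate $\Bir(F)$. They left open the azygetic pairs ($T_1\cdot T_2=2$ or $4$), the relations in the non-syzygetic case, and the family that motivated their work. That family consists of the cubics with a symplectic involution. Its very general member has $240$ scroll classes, forming a root system of type $E_8$ \cite{LZ,Mar}, and $F$ has Picard rank nine. We settle all three problems.

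\begin{theorem}\label{thm:E8}
Let $X$ be a very general cubic fourfold with a symplectic involution. Up to isomorphism, $F$ has exactly $\mathbf{122753}$ birational hyperk\"ahler models:
\begin{itemize}
\item Mukai flops of $F$ along $n$ pairwise disjoint planes, where $0\le n\le 8$, in the following numbers:
\[
\begin{array}{c|ccccccccc}
n&0&1&2&3&4&5&6&7&8\\ \hline
&1&120&1120&7560&24192&40320&34560&12960&960
\end{array}
\]
\item $960$ more, each obtained from a model with $n=8$ by one further flop.
\end{itemize}
The Fano varieties of smooth cubics among them are exactly those with $n=0,2$. The models with an ample class of square $2$ are exactly those with $n=1$.
\end{theorem}

For $n\geq1$, the models in the table correspond to the root subsystems of type $A_n$ in $E_8$. The number $1120$ agrees with work of B\"ohning, von Bothmer and Marquand \cite{BBM1,BBM2}. They show that $X$ has $1120$ nontrivial Fourier--Mukai partners, one Gale dual cubic for each $A_2\subset E_8$.

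\begin{theorem}\label{thm:azy}
Let $X$ be a very general cubic fourfold with an azygetic pair of cubic scrolls. Up to isomorphism, $F$ has exactly \textbf{seven} birational hyperk\"ahler models:
\begin{itemize}
\item $F$ itself,
\item four Mukai flops of $F$ along a plane, and
\item two Mukai flops of $F$ along a pair of disjoint planes.
\end{itemize}
Moreover $\Bir(F)\cong(\bZ/2)^{*4}*\bZ$, and no other smooth cubic has a Fano variety birational to $F$.
\end{theorem}

In particular, this group is not generated by involutions. This raises the question of how far the generation result \cite[Theorem 1.4]{BFMQ} extends. Let $\eta$ be the square of the hyperplane class, $A(X)$ the lattice of integral Hodge classes in $H^4(X)$, and $K=\eta^\perp\subset A(X)$. For a cubic scroll $T$, the class $[T]-\eta$ belongs to
\[
\Phi=\{\lambda\in K:\lambda^2=4\}.
\]
We call all elements of $\Phi$ \emph{scroll classes}. If $X$ contains no plane, each $\lambda\in\Phi$ defines an involution $\iota_\lambda\in\Bir(F)$ (Lemma~\ref{lem:iota}). Let $\Gamma$ be the group they generate. A \emph{hexagon} is a sequence $(\lambda_i)_{i\in\bZ/6}$ in $\Phi$ with $\lambda_{i-1}+\lambda_{i+1}=\lambda_i$.

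\begin{theorem}\label{thm:pres}
For every smooth cubic fourfold containing no plane,
\[
\Gamma=\bigl\langle\,\iota_\lambda\ (\lambda\in\Phi)\ \big|\ \iota_\lambda^2=1,\quad \iota_{\lambda_1}\iota_{\lambda_2}\cdots\iota_{\lambda_6}=1\text{ for each hexagon}\,\bigr\rangle .
\]
\end{theorem}

The hexagon relation was noticed in \cite[Section 5.4]{BFMQ}. What is new is that there are no others, in any Picard rank.

Call $X$ \emph{scroll-generated} if $\Phi\ne\varnothing$ and $A(X)$ is generated by $\eta$ and $\Phi$. If such an $X$ has no azygetic pair of scroll classes, then $K=R(2)$ for a root lattice $R$, and we say that $X$ has \emph{type $R$}.

\begin{theorem}\label{thm:range}
Let $X$ be any scroll-generated cubic fourfold. Then $\Gamma$ has finite index in $\Bir(F)$ if and only if $X$ has one of the six types below. For very general $X$ of these types we have:
\[
\begin{array}{c|cccccc}
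R&A_1&A_1^2&A_2&A_3&D_4&E_8\\ \hline
\text{number of models}&3&5&8&18&53&122753\\
\Bir(F)&\Gamma&\Gamma&\Gamma&\Gamma&\Gamma&\Gamma\rtimes\bZ/2
\end{array}
\]
\end{theorem}

The first three columns are due to \cite{BFMQ}. Apart from Theorem~\ref{thm:azy}, we do not count models when the index is infinite. We also do not extend the geometric construction by which \cite{BFMQ} identify their models with a polarization of square $2$ as double EPW sextics. Our method, cutting an explicit hyperbolic polyhedron by the walls, follows the tradition of Vinberg's work on K3 surfaces \cite{Vin}. No computer calculation is used.

\subsection*{Outline}
Section~\ref{sec:prelim} collects known results. Theorem~\ref{thm:pres} is proved in Section~\ref{sec:inv}, and Theorem~\ref{thm:azy} in Section~\ref{sec:azy}. Section~\ref{sec:E8} treats the six types above and proves Theorem~\ref{thm:E8}. Section~\ref{sec:rest} shows that the index is infinite in all other cases.

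\section{Preliminaries}\label{sec:prelim}

We first fix notation for cubic fourfolds, and then recall the Torelli theorem in the form we need.

\subsection{Cubic fourfolds and their lattices}
We identify $H^4(X,\bZ)$ with $H^2(F,\bZ)$, and $A(X)$ with $\NS(F)$, by the Abel--Jacobi isomorphism \cite{BD}. It sends $\eta$ to the Pl\"ucker class $g$, which has divisibility $2$. The Beauville--Bogomolov--Fujiki form satisfies $q(g)=6$, and $q(x,y)=-x\cdot y$ on $g^\perp=\eta^\perp$. The lattice $K$ is even and positive definite. By \cite{Voi}, it has no vector of square $2$, and a class $p\in A(X)$ with $p\cdot\eta=1$ and $p^2=3$ is the class of a plane.

Thus two non-proportional scroll classes have product $0$, $\pm1$ or $\pm2$. These are the syzygetic, azygetic and non-syzygetic cases. If $X$ is scroll-generated, then
\[
\NS(F)=\bZ g\oplus K(-1)
\]
and $X$ contains no plane. By \emph{very general} we mean that $A(X)$ is exactly the lattice under discussion and that $\pm1$ are the only Hodge isometries of the transcendental lattice.

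A very general cubic with a symplectic involution has type $E_8$ \cite[Theorem 1.1]{Mar}. Deforming it gives the other five types in Theorem~\ref{thm:range}. The azygetic lattice occurs by \cite{Laz,Loo}, on embedding it in a unimodular summand of $\eta^\perp\subset H^4(X,\bZ)$.

\subsection{Birational geometry of $F$}
Let $\bH$ be the hyperbolic space of rays in the positive cone of $\NS(F)_\bR$. A class $\delta\in\NS(F)$ is \emph{exceptional} if $q(\delta)=-2$. A class $w\in \NS(F)$ is \emph{flopping} if $q(w)=-10$ and $w\equiv g\bmod 2\NS(F)$; the congruence says that $w$ has divisibility $2$. The hyperplanes orthogonal to these classes are the exceptional and flopping \emph{walls}. Let $\calM\subset\bH$ be the component containing $g$ of the complement of the exceptional walls. The flopping walls divide $\calM$ into \emph{chambers}.

\begin{theorem}\label{thm:torelli}\leavevmode
\begin{enumerate}
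\item The chambers are the pullbacks of the ample cones of the birational hyperk\"ahler models of $F$ \cite[Theorem 3.16]{Deb}.
\item $\Bir(F)$ is identified with the group of Hodge isometries of $H^2(F,\bZ)$ preserving $\calM$. Its orbits on chambers correspond to isomorphism classes of models \cite{Mk}.
\item The pair $(F,g)$ determines $X$, and the stabilizer of $g$ in $\Bir(F)$ is $\Aut(X)$ \cite{Ch}.
\item Let $g'$ be an ample class of square $6$ and divisibility $2$ on a model $F'$. If no class in $\NS(F')$ of square $-6$ is orthogonal to $g'$, then $(F',g')$ is the polarized Fano variety of a smooth cubic \cite{Laz,Loo}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:flop}
Suppose a rational nef class $p\in\calM$ lies on exactly $n$ flopping walls, with linearly independent normals. Then the chamber opposite to the ample cone at $p$ belongs to the Mukai flop of $F$ along $n$ disjoint planes.
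\end{lemma}
\begin{proof}
The class $p$ defines a small contraction. By \cite{WW}, its exceptional locus is a disjoint union of Lagrangian planes, and its flop is the Mukai flop. By \cite{HT09}, the line class of such a plane is dual to a flopping wall and determines the class of the plane. That class has self-intersection $3$, so disjoint planes give different walls. Each of the $n$ walls bounds the nef cone, so each occurs.
\end{proof}

We often use the following \emph{extension principle}. Let $N$ be a nondegenerate sublattice of an integral lattice. An isometry of $N$ acting trivially on $N^\vee/N$ extends by the identity on $N^\perp$. Hence some power of any isometry of $N$ extends.

\begin{lemma}\label{lem:aut}
For very general $X$ as in Theorem~\ref{thm:azy}, or of one of the six types in Theorem~\ref{thm:range}, the group $\Aut(X)$ is trivial, except in type $E_8$. There it has order two and acts on $K$ by $\pm1$.
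\end{lemma}
\begin{proof}
An automorphism acts on the transcendental lattice by a sign. Since $H^4(X,\bZ)$ is unimodular, it acts by the same sign on $A(X)^\vee/A(X)=\langle\eta/3\rangle\oplus K^\vee/K$. The sign is therefore $+1$. With the extension principle, this gives
\[
\Aut(X)=\ker\bigl(\Orth(K)\to\Orth(K^\vee/K)\bigr).
\]
If $K$ has a basis $\lambda,\mu\in\Phi$ with $\lambda\cdot\mu=1$, then $\Orth(K)$ consists of the sign changes of $\lambda-\mu$ and $\lambda+\mu$. It acts faithfully on $K^\vee/K=\langle(\lambda-\mu)/3,(\lambda+\mu)/5\rangle$.

If $K=R(2)$, then $K^\vee/K=\frac12R^\vee/R$. An element of the kernel has finite order and is trivial modulo $2$. So it is $\pm1$ on the summands of an orthogonal decomposition $R=R_+\oplus R_-$. Such a map lies in the kernel exactly when $R_-$ is unimodular.
\end{proof}

\section{The scroll involutions}\label{sec:inv}

In this section $X$ is any smooth cubic fourfold without a plane. We construct the involutions and then find a fundamental domain for $\Gamma$. For $\lambda\in\Phi$, put
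\[
h_\lambda=g-\lambda,\qquad s_\lambda=2g-3\lambda,\qquad \iota_\lambda(x)=q(x,h_\lambda)h_\lambda-x .
\]
Since $q(h_\lambda)=2$, the map $\iota_\lambda$ is a Hodge isometry of $H^2(F,\bZ)$ of order two. In the settings of \cite{HT10,BFMQ}, these are the actions of the involutions studied there.

\begin{lemma}\label{lem:iota}
We have $h_\lambda\in\calM$, and hence $\iota_\lambda\in\Bir(F)$.
\end{lemma}
\begin{proof}
Otherwise there is an exceptional class $\delta$ with $a=q(\delta,g)>0$ and $b=q(\delta,h_\lambda)\le0$. The Gram determinant of $g,h_\lambda,\delta$ is $48-2a^2+12ab-6b^2$, and it is nonnegative by the Hodge index theorem. As $a$ is even, either $a=2$ or $(a,b)=(4,0)$. In the second case, $g-2h_\lambda+2\delta$ is exceptional and has product $2$ with $g$. So in both cases there is an exceptional class $(g-\kappa)/3$ with $\kappa\in K$ and $\kappa^2=24$. On $X$ it has degree $1$ and square $3$, so it is the class of a plane. This is a contradiction.
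\end{proof}

Define
\[
\calD=\{x\in\bH: q(x,s_\lambda)\ge0\text{ for all }\lambda\in\Phi\}.
\]

\begin{proposition}\label{prop:domain}
The polyhedron $\calD$ is a fundamental domain for $\Gamma$, and each orbit meets it in at most six points. The group $\Gamma$ has the presentation in Theorem~\ref{thm:pres}, and $\Gamma\cap\Aut(X)=1$.
\end{proposition}
\begin{proof}
\emph{Faces.} We have $q(s_\lambda,s_\mu)=24-9\lambda\cdot\mu$. If $\lambda\cdot\mu\le1$, then $s_\lambda+s_\mu$ lies in the positive cone, so it pairs positively with all of $\bH$. If $\lambda\cdot\mu=2$, the two half-spaces form a wedge of angle $\pi/3$. If three classes have pairwise products $2$, then $s_\lambda+s_\mu+s_\nu$ is isotropic and again pairs positively with all of $\bH$. So the proper faces of $\calD$ are the sides $\calD_\lambda=\calD\cap s_\lambda^\perp$ and the ridges $\calD_\lambda\cap\calD_\mu$ with $\lambda\cdot\mu=2$. Moreover $\calD_\lambda$ is cut out in $s_\lambda^\perp$ by the $s_\mu$ with $\lambda\cdot\mu=2$.

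\emph{Side pairings.} Direct calculation gives
\begin{equation}\label{eq:iota}
\iota_\lambda g=g+2s_\lambda,\qquad \iota_\lambda s_\lambda=-s_\lambda,\qquad \iota_\lambda s_\mu=s_\lambda+s_{\lambda-\mu}\quad\text{if }\lambda\cdot\mu=2.
\end{equation}
Thus $\iota_\lambda$ preserves $\calD_\lambda$ and exchanges the two half-spaces bounded by $s_\lambda^\perp$. On $\calD_\lambda$ it preserves the distance to $g$.

\emph{Ridges.} Each pair with product $2$ consists of consecutive terms of a hexagon $(\lambda_i)$. Write $s_i$ and $\iota_i$ for $s_{\lambda_i}$ and $\iota_{\lambda_i}$. The class $v_i=3g-2\lambda_i-2\lambda_{i+1}$ has square $6$ and is orthogonal to $s_i$ and $s_{i+1}$. We have
\[
\iota_i\colon (v_i,\,s_i,\,s_{i+1})\longmapsto(v_{i-1},\,-s_i,\,s_{i-1}+s_i).
\]
Identify the six planes $\langle s_i,s_{i+1}\rangle$ by their ordered bases. Then all the $\iota_i$ become the same rotation, of trace $1$ and hence of angle $\pi/3$. So $\iota_1\cdots\iota_6$ is the identity on $\langle g,\lambda_0,\lambda_1\rangle$. It is also the identity on the orthogonal complement in $H^2(F,\bZ)$, where each $\iota_i$ is $-1$. The six wedges $\iota_1\cdots\iota_k\calD$, for $0\le k\le5$, go exactly once around the ridge $\calD_{\lambda_0}\cap\calD_{\lambda_1}$.

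\emph{Conclusion.} We argue as in Poincar\'e's polyhedron theorem \cite{EP}. Let $G$ be the abstract group with the stated presentation. Gluing $G\times\calD$ by the side pairings gives a connected hyperbolic manifold with a local isometry to $\bH$. The distance to $g$, measured in each copy of $\calD$, is a well-defined $G$-invariant $1$-Lipschitz function. Its sublevel sets are compact modulo $G$, so the manifold is complete. The local isometry is therefore a covering, and hence bijective. All assertions follow, the last because $g$ is an interior point of $\calD$.
\end{proof}

Combining this with \cite[Theorem 1.4]{BFMQ} determines the group in the non-syzygetic case, where $\Phi$ is a single hexagon.

\begin{corollary}
For a very general cubic with a non-syzygetic pair of scrolls,
\[
\Bir(F)\cong\langle a_1,\dots,a_6\mid a_i^2=1,\ a_1a_2\cdots a_6=1\rangle .
\]
Its symplectic subgroup, formed by the words of even length, is the fundamental group of a closed surface of genus two.
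\end{corollary}

\section{An azygetic pair of cubic scrolls}\label{sec:azy}

Here we prove Theorem~\ref{thm:azy}. Let $K=\bZ\lambda+\bZ\mu$ with $\lambda,\mu\in\Phi$ and $\lambda\cdot\mu=1$. The vectors $u=\lambda-\mu$ and $v=\lambda+\mu$ are orthogonal, with $u^2=6$ and $v^2=10$, and
\[
K=\{(iu+jv)/2: i\equiv j \bmod 2\}.
\]
No square in $K$ is $2$ modulo $3$. Hence there are no exceptional classes, and $\calM=\bH$. We construct a subgroup $G\subset\Bir(F)$, count its orbits on chambers, and then show that it is the whole group.

\subsection{An ideal hexagon}
Consider the primitive isotropic classes
\[
f_1=g-u,\qquad f_2=2g-\tfrac12(u+3v),\qquad f_3=2g+\tfrac12(u-3v).
\]
Their images under the sign changes of $u$ and $v$ are the six vertices of an ideal hexagon $\Omega$. The involution $\iota_\lambda$ is a half-turn of $\bH$ exchanging $f_1$ and $f_2$. By symmetry, the four involutions $\iota_{\pm\lambda},\iota_{\pm\mu}$ pair four sides of $\Omega$ with themselves.

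Define an isometry $\tau$ of $\NS(F)$ by
\[
\tau(u)=u,\qquad\tau(g)=31g-24v,\qquad\tau(v)=-40g+31v .
\]
It acts trivially on the discriminant group, which is generated by $g/6$, $u/3$ and $v/5$. So it extends to an element of $\Bir(F)$. Since $\tau(4g+3v)=4g-3v$, it maps the side opposite to $f_2f_3$ onto $f_2f_3$, and $\tau(g)$ lies beyond that side.

All five pairings send primitive isotropic classes to primitive isotropic classes, so horocycles at the vertices match up. By Poincar\'e's theorem, $\Omega$ is a fundamental domain for
\[
G=\langle\iota_{\pm\lambda},\iota_{\pm\mu},\tau\rangle\cong(\bZ/2)^{*4}*\bZ .
\]

\subsection{Walls and chambers}
\begin{lemma}
The only walls meeting the interior of $\Omega$ are $(g\pm2\lambda)^\perp$ and $(g\pm2\mu)^\perp$.
\end{lemma}
\begin{proof}
Write the flopping class as $w=ag-2x$, with $a>0$ odd, $x\in K$ and $x^2=(3a^2+5)/2$. It is positive on $g$, so it must be negative on a vertex $g-z$. Here $z^2=6$ and $2z\in K$, so $2x\cdot z\ge6a+1$. By Cauchy--Schwarz, $(6a+1)^2\le36a^2+60$, which gives $a\le3$. If $a=3$, then $x=\pm u\pm v$ or $x=(\pm3u\pm v)/2$. Since $z=\pm u$ or $z=(\pm u\pm3v)/4$, we get $2x\cdot z\le18$, a contradiction. So $a=1$ and $x\in\Phi$.
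\end{proof}

The wall $(g-2\lambda)^\perp$ joins $f_1$ to $f_3$, and $(g-2\mu)^\perp$ joins $g+u$ to $f_2$. They cross at $5g-3v$. The other two walls are their images under $v\mapsto-v$. Thus $\Omega$ is cut into a central quadrilateral, which is the ample cone, and six triangles, one on each side.

The side $f_2f_3$ is a wall, with flopping class $5g-4v$. The side $f_1f_2$ is not, since its primitive normal $5g-8\lambda+2\mu$ has square $-90$. The triangle on $f_1f_2$ therefore forms a chamber together with its image under $\iota_\lambda$. Hence $G$ has seven orbits on chambers. By Lemma~\ref{lem:flop}, they belong to the models listed in Theorem~\ref{thm:azy}.

Each chamber has exactly two ideal vertices. For the three kinds of chambers, their primitive generators have products
\begin{equation}\label{eq:cusps}
q(g-u,g+u)=12,\qquad q(f_1,f_2)=9,\qquad q(f_2,f_3)=3.
\end{equation}

\subsection{Birational geometry of $F$}
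\begin{proof}[Proof of Theorem~\ref{thm:azy}]
Let $g'=ag+(iu+jv)/2$ have square $6$ and divisibility $2$, with $a>0$. We claim that $g'\in G\cdot g$.

The equation $q(g')=6$ forces $3\mid j$. It follows that $q(g',\NS(F))\subset6\bZ$, so $\NS(F)=\bZ g'\oplus K'(-1)$. Here $K'$ is even of determinant $15$ and has no vector of square $2$. The only reduced binary forms of discriminant $-15$ are $x^2+xy+4y^2$ and $2x^2+xy+2y^2$, so $K'\cong K$. Thus some isometry of $\NS(F)$ sends $g$ to $g'$. It preserves the flopping classes, because $g'\equiv g\bmod2$. By \eqref{eq:cusps}, it sends the ample cone to a $G$-translate of the ample cone. Since $2g$ is the sum of the two primitive ideal vertices of that cone, the claim follows.

By Theorem~\ref{thm:torelli}(3), $X$ is the only cubic whose Fano variety is birational to $F$, and $\Bir(F)=G\cdot\Aut(X)$. Lemma~\ref{lem:aut} gives $\Bir(F)=G$, so there are exactly seven models.
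\end{proof}

\section{Cubic fourfolds with a symplectic involution}\label{sec:E8}

We now treat type $E_8$, together with the five smaller types. The main result needs no generality assumption.

\begin{theorem}\label{thm:census}
Let $X$ have type $R\in\{A_1,A_1^2,A_2,A_3,D_4,E_8\}$.
\begin{enumerate}
\item The $\Gamma$-orbits of chambers are as follows: that of the ample cone, one for each root of $R$, one for each sublattice $A_n\subset R$ with $2\le n\le7$, and two for each sublattice $A_8\subset R$. This labelling is $\Aut(X)$-equivariant.
\item $\Gamma$ has finite index in $\Bir(F)$. If $R\ne A_2$, then $\Bir(F)=\Gamma\rtimes\Aut(X)$.
\end{enumerate}
\end{theorem}

Section~\ref{ss:lattice} sets up the lattices. Section~\ref{ss:walls} finds the walls that cross a fundamental domain, Section~\ref{ss:cells} lists the pieces they cut out, and Section~\ref{ss:models} glues the pieces into chambers.

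\subsection{The lattice $\NS(F)$}\label{ss:lattice}
For any root lattice $R$, put $L_R=\bZ g\oplus R(-1)$ with the form $\langle\ ,\ \rangle=q/2$. Then $g$ has norm $3$, exceptional classes have norm $-1$, and flopping classes have norm $-5$. We write $(\ ,\ )$ and $|\ |^2$ for the positive definite form of $R$, whose set of roots is $\Phi$. Points of $\bH$ are written $g-y$ with $y\in R_\bR$ and $|y|^2<3$. Thus $\calD$ is given by $(y,\alpha)\le2$ for all roots $\alpha$. By Proposition~\ref{prop:domain},
\[
\Pi=\calD\cap\overline{\calM}
\]
is a fundamental domain for $\Gamma$ on $\overline\calM$. All these sets depend only on $R$, which we add as a subscript when needed.

For a root sublattice $R'\subset R$, write $R'\prec R$ if every vector in $R\setminus R'$ has distance at least $1$ from $R'_\bR$. This relation is transitive and compatible with direct sums, and $0\prec R$. We have
\begin{equation}\label{eq:prec}
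A_{n-1}\prec A_n,\qquad D_{n-1}\prec D_n,\qquad D_4\prec E_8,
\end{equation}
where $D_2=A_1^2$ and $D_3=A_3$. Indeed, the projections to the orthogonal complements are $\langle\frac{n+1}n\rangle$, $\bZ$ and $D_4^\vee$, which have minimum at least $1$.

\begin{lemma}\label{lem:restrict}
Let $R'\prec R$. If an exceptional wall or a hyperplane $s_\alpha^\perp$ of $L_R$ meets $\bH_{R'}$, then its normal lies in $L_{R'}$. Hence $\calM_{R'}$, $\calD_{R'}$ and $\Pi_{R'}$ are the intersections of $\calM_R$, $\calD_R$ and $\Pi_R$ with $\bH_{R'}$.
\end{lemma}
\begin{proof}
If the normal is not in $L_{R'}$, its projection to $L_{R'}\otimes\bR$ has norm at least $-1+1$ in the first case and $-6+9$ in the second. The projection is nonzero, since its coefficient of $g$ is nonzero. So it is orthogonal to no point of $\bH_{R'}$.
\end{proof}

\subsection{Walls meeting the fundamental domain}\label{ss:walls}
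We use standard facts about $E_8$ \cite{CS}. Its Weyl group $W$ is transitive on the vectors of each of the norms $2$, $4$ and $6$, and on the $17280$ primitive vectors of norm $8$. In Bourbaki's numbering, the fundamental weights $\omega_8,\omega_1,\omega_2$ have norms $2,4,8$.

\begin{proposition}\label{prop:walls}
Let $R$ be as in Theorem~\ref{thm:census}.
\begin{enumerate}
\item $\Pi$ is given by $(y,\alpha)\le2$ for all roots $\alpha$, and $(y,x)\le3$ for all $x\in R$ of norm $4$.
\item A flopping wall meeting the interior of $\Pi$ has equation $(y,\alpha)=3/2$ for a root $\alpha$, or $(y,x)=9/2$ for a primitive $x\in R$ of norm $8$. The second kind occurs only for $E_8$, and there every such wall meets the interior.
\item A class of norm $3$ in $\Pi$ that is congruent to $g$ modulo $2$ equals $g$ or $3g-2x$ with $|x|^2=6$. A class of norm $1$ in $\Pi\cap\calM$ equals $g-\alpha$ for a root $\alpha$.
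\end{enumerate}
\end{proposition}

\begin{proof}
The five smaller lattices satisfy $R\prec D_4\prec E_8$, and $D_4$ has no primitive vector of norm $8$. By Lemma~\ref{lem:restrict}, it suffices to treat $R=E_8$.

\emph{Step 1: coordinates at a cusp.}
Let $\epsilon_1,\dots,\epsilon_5$ be the standard basis of $\bZ^5$, with sum $\one$. Let $\beta_1,\beta_2$ be roots of $A_2$ with $(\beta_1,\beta_2)=1$. Consider the lattice of triples $(k,l;c)$, where $k,l\in\bZ$ and $c\in\bZ^5\oplus A_2$, with norm $2kl-|c|^2$. Set
\begin{align*}
g&=(6,6;3\cdot\one+2\beta_1+2\beta_2), & f&=(0,1;0),\\
\alpha_1&=(0,0;\epsilon_5-\epsilon_4), & \alpha_2&=(0,0;\epsilon_2-\epsilon_1),\\
\alpha_3&=(0,0;\epsilon_4-\epsilon_3), & \alpha_4&=(0,0;\epsilon_3-\epsilon_2),\\
\alpha_5&=(0,1;\epsilon_1+\epsilon_2), & \alpha_6&=(1,-1;0),\\
\alpha_7&=(0,1;\beta_1), & \alpha_8&=(0,0;\beta_2-\beta_1),\\
e&=(0,0;-\epsilon_5), & s&=(0,0;\beta_1-2\beta_2).
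\end{align*}
Then $g$ has norm $3$, and the $\alpha_i$ are simple roots of a copy of $E_8(-1)$ orthogonal to $g$. Comparing determinants identifies this lattice with $L_{E_8}$. Pairing with $g$ and the $\alpha_i$ shows that $e=g-\omega_1$ and $s=2g-3\omega_8$.

Let $\calP$ be the cone on which $\alpha_1,\dots,\alpha_8,e,s$ are nonnegative. Then $W\cdot\calP$ is the cone over the polytope described in (1). In coordinates, $\calP$ is given by $l\ge k\ge0$ and $c\in k(\Delta\times\Delta')$. Here
\[
\Delta=\{z\in\bR^5: z_1\ge\dots\ge z_5\ge0,\ z_1+z_2\le1\}
\]
has vertices $0$, $\epsilon_1$ and $\frac12(\epsilon_1+\dots+\epsilon_j)$ for $2\le j\le5$. The triangle $\Delta'$ has vertices $0$, $\beta_1/2$ and $(\beta_1+\beta_2)/3$, of norms $0$, $1/2$ and $2/3$. It lies in the Voronoi cell of $A_2$ at the origin.

Thus $\calP$ is generated by $f$ and the $18$ vectors $p_u=(1,1;u)$, where $u=(z,b)$ runs through the vertices of $\Delta\times\Delta'$. The norm of $p_u$ is $2-|u|^2$. It is $1/12$ for $p_u=g/6$ and at least $1/4$ otherwise. It is at least $1/3$ unless $z=\one/2$.

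Let $w=(k,l;c)$ have norm $-N$, with $k>0$. Then $\langle w,f\rangle=k>0$, and
\[
2k\langle w,p_u\rangle=k^2(2-|u|^2)+|c-ku|^2-N .
\]
So if $w^\perp$ meets the interior of $\calP$, some vertex $u$ satisfies
\begin{equation}\label{eq:cut}
k^2(2-|u|^2)+|c-ku|^2<N .
\end{equation}

\emph{Step 2: exceptional walls.}
Let $N=1$. If $k=0$, the wall has the form $z_i=\text{integer}$ and misses the interior of $\Delta$. If $k=1$, then $|c-u|^2\ge|u|^2-1$ at every vertex, so \eqref{eq:cut} fails. If $k\ge2$, then \eqref{eq:cut} forces $p_u=g/6$ and $k\le3$. But the left side is then at least $\frac13+\frac23$ for $k=2$, and at least $\frac34+\frac54$ for $k=3$.

So no exceptional wall cuts $\calP$, and $W\cdot\calP$ lies in the closed movable cone. The classes $g-x$ with $|x|^2=4$ are exceptional, so (1) follows.

\emph{Step 3: flopping walls.}
Let $N=5$. The condition $w\equiv g$ means that $k$ and $l$ are even and $c=(c',2a)$, where $c'\in\bZ^5$ has odd entries and $a\in A_2$. Note that a flopping class with $\langle w,g\rangle=\pm3$ is $\pm(g-2\alpha)$ for a root $\alpha$, and gives a wall of the first kind.

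Suppose $k\ge4$. Then \eqref{eq:cut} forces $z=\one/2$ and $k\le6$. For $k=4$ we have $|c'-kz|^2\ge5$, which is impossible. For $k=6$ we must have $p_u=g/6$ and $c=6u$. Then $w=g+tf$ with $t\in\bZ$, which has norm $3+12t\ne-5$.

Suppose $k=2$. Then \eqref{eq:cut} reads
\[
\bigl(8-4|z|^2+|c'-2z|^2\bigr)+4\bigl(|a-b|^2-|b|^2\bigr)<5 .
\]
The second bracket is a nonnegative integer. The first is at least $9$ for $z=0$ or $\epsilon_1$, and at least $13-2j$ for $z=\frac12(\epsilon_1+\dots+\epsilon_j)$. Hence $j=5$, $c'=\one$ and $|a-b|=|b|$, which gives $a\in\{0,\beta_1,\beta_2\}$. So $w$ is $(2,0;\one)$ or $(2,2;\one+2\beta_i)$. In each case $\langle w,g\rangle=-3$.

Suppose $k=0$. Then $a=0$ and $c'\in\{\pm1\}^5$, and we may assume $c'_1=1$. The wall is $(c',z)=l$. Put $t_j=c'_1+\dots+c'_j$. At the vertices of $\Delta$, the function $(c',z)$ takes the values $0$, $1$ and $t_j/2$ for $2\le j\le5$. So the wall cuts $\Delta$ exactly in two cases: $l=2$ and $t_5=5$, or $l=0$ and some $t_j<0$. In the latter case $t_5\in\{1,-1,-3\}$. Thus $\langle w,g\rangle=6l-3t_5$ equals $\pm3$, with the single exception
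\[
w=(0,0;\epsilon_1-\epsilon_2-\epsilon_3-\epsilon_4-\epsilon_5)=3g-2\omega_2 .
\]
This proves (2).

\emph{Step 4: classes of small norm.}
A class $v=(k,l;ku)\in\calP$, with $u=(z,b)\in\Delta\times\Delta'$, has norm at least $k^2(2-|u|^2)\geq k^2/12$. For $k>0$, its norm equals $k^2/12$ only on the ray of $g$.

Let $v\equiv g$ have norm $3$. Then $k\in\{2,4,6\}$, and $k=6$ gives $v=g$. If $k=4$, then $4z$ is $\one$ or $\one+2\epsilon_1$. So $|z|^2<1$ and the norm exceeds $16/3$. If $k=2$, then $z=\one/2$ and $b=0$. So $v=(2,2;\one)$ and $\langle v,g\rangle=9$, as required.

Let $v\in\calM$ have norm $1$. Then $z_5>0$, since $e$ is exceptional, and so $k\in\{2,3\}$. If $k=3$, then $3z$ is $\one$ or $\one+\epsilon_1$. So $|z|^2<1$ and the norm exceeds $3$. If $k=2$, then $z=\one/2$, and $b\in\{0,\beta_1/2\}$ must be $\beta_1/2$. So $v=(2,2;\one+\beta_1)$ and $\langle v,g\rangle=3$. This proves (3).
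\end{proof}

\subsection{Cliques of roots}\label{ss:cells}
A \emph{cell} is a component of the interior of $\Pi$ with the flopping walls removed. An \emph{$n$-clique} is a set $S$ of $n$ roots with pairwise products $1$. Its elements are linearly independent and span a lattice $A_n$. In $E_8$, the nonempty cliques are the simplicial faces of the root polytope $4_{21}$. For $n=1,\dots,8$ their numbers are \cite[\S11.8]{Cox}
\begin{equation}\label{eq:faces}
240,\ 6720,\ 60480,\ 241920,\ 483840,\ 483840,\ 207360,\ 17280 .
\end{equation}

For an $8$-clique $S$, put $x_S=\frac13\sum_{\beta\in S}\beta$. In the usual coordinates on $E_8\subset\bR^8$, the clique formed by $\epsilon_i+\epsilon_8$ ($i\le7$) and $\frac12(1,\dots,1)$ has $x_S=\frac12(1,\dots,1,5)=\omega_2$. By $W$-equivariance and \eqref{eq:faces}, the map $S\mapsto x_S$ is a bijection from the $8$-cliques to the primitive vectors of norm $8$.

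\begin{lemma}\label{lem:cells}
On each cell, the set $S(y)=\{\alpha\in\Phi:(y,\alpha)>3/2\}$ is a constant clique. A clique $S$ with $|S|\le7$ belongs to exactly one cell $C_S$. An $8$-clique belongs to two cells $C_S$ and $C_S'$, on which $(y,x_S)<9/2$ and $(y,x_S)>9/2$ respectively. The model $F_S$ of $C_S$ is the Mukai flop of $F$ along $|S|$ disjoint planes.
\end{lemma}
\begin{proof}
If $\alpha,\beta\in S(y)$ had product at most $0$, then $\alpha+\beta$ would have norm at most $4$ and $(y,\alpha+\beta)>3$. This contradicts Proposition~\ref{prop:walls}(1), so $S(y)$ is a clique.

Conversely, for an $n$-clique $S$ let
\[
y_S=\frac3{2(n+1)}\sum_{\beta\in S}\beta .
\]
Then $(y_S,\beta)=3/2$ for $\beta\in S$, and $(y_S,\alpha)<3/2$ for every other root. Also $|y_S|<3/2$, so $y_S$ is interior to $\Pi$. Hence the convex region with $S(y)=S$ is nonempty: it contains $(1+\varepsilon)y_S$ for small $\varepsilon>0$.

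Let $S$ be an $8$-clique and $\beta\in S$. Then $(x_S,\beta)=3$, so $x_S-\beta$ has norm $4$. For $y$ interior to $\Pi$ with $(y,x_S)\ge9/2$, we get
\[
(y,\beta)=(y,x_S)-(y,x_S-\beta)>3/2 .
\]
So the wall $(y,x_S)=9/2$ meets only the region of $S$. It cuts that region in two by Proposition~\ref{prop:walls}(2), and $(y_S,x_S)=4<9/2$. Finally, for any clique $S$, Lemma~\ref{lem:flop} applies to $g-y_S$ and gives the last assertion.
\end{proof}

\subsection{Birational geometry of $F$}\label{ss:models}
\begin{proof}[Proof of Theorem~\ref{thm:census}]
(1) Let $C$ be a cell with clique $S$. We claim that $C$ has a facet on $s_\alpha^\perp$ if and only if $\alpha\in S$. The condition is necessary, since $(y,\alpha)=2$ on $s_\alpha^\perp$.

Conversely, let $\alpha\in S$. Move $p\in C$ along $p+ts_\alpha$, $t\geq0$, until it reaches $s_\alpha^\perp$. For roots $\beta\ne\alpha$ and vectors $x$ of norm $4$, we have
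\[
\langle s_\alpha,s_\beta\rangle>0,\qquad \langle s_\alpha,g-x\rangle=6-3(\alpha,x)\ge0,\qquad\langle s_\alpha,g-2\beta\rangle=6-6(\alpha,\beta)\geq 0 .
\]
The last product vanishes for $\beta\in S\setminus\{\alpha\}$. Also $\langle s_\alpha,g-2\alpha\rangle<0$, and $\langle s_\alpha,3g-2x_S\rangle=0$ if $|S|=8$. So the path meets no wall and no other facet of $\Pi$, proving the claim.

Let $j_\alpha$ be the isometry that fixes $g$ and $\alpha$ and is $-1$ on their orthogonal complement. It preserves $R$, so it permutes the cells. The reflection in $s_\alpha^\perp$ is $\iota_\alpha j_\alpha$, and $s_\alpha^\perp$ is not a wall. So for $\alpha\in S$, the sets $C$ and $\iota_\alpha(j_\alpha C)$ are adjacent and lie in the same chamber.

Any two translates of cells in one chamber are joined by a generic segment, which crosses finitely many facets of this kind. Therefore the $\Gamma$-orbits of chambers are the classes of cells under the equivalence relation generated by $C\sim j_\alpha C$ for $\alpha\in S$. This relation never identifies a primed cell with an unprimed one. On cliques it is given by
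\[
j_\alpha S=\{\alpha\}\cup\{\alpha-\beta:\beta\in S\setminus\{\alpha\}\},
\]
so it preserves the lattice spanned by $S$. It is trivial for $|S|\le1$.

For $n\ge2$, the $n$-cliques in a given $A_n\subset\bZ^{n+1}$ are the $2(n+1)$ sets $\pm S_i$, where $S_i=\{\epsilon_i-\epsilon_j:j\ne i\}$. Taking $\alpha=\epsilon_i-\epsilon_j$ gives $S_i\sim-S_j$ for $i\ne j$. Since $n\geq2$, all these cliques are equivalent. This proves (1).

(2) Let $\varphi\in\Bir(F)$. After composing with an element of $\Gamma$, we may assume $\varphi(g)\in\Pi$. By Proposition~\ref{prop:walls}(3), $\varphi(g)$ is $g$ or $3g-2x$ with $|x|^2=6$. Since $\Aut(X)$ is finite, the index of $\Gamma$ is finite. In the second case, $\langle\varphi(g),L_R\rangle=3\bZ$ implies that $x/3$ has order $3$ in $R^\vee/R$. Among our six lattices, this forces $R=A_2$. For the other five we get $\Bir(F)=\Gamma\cdot\Aut(X)$. The product is semidirect, because $\Aut(X)$ permutes the $\iota_\alpha$ and meets $\Gamma$ trivially.
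\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E8}]
By Lemma~\ref{lem:aut}, $\Aut(X)$ acts on $E_8$ by $\pm1$. It identifies the labels $\alpha$ and $-\alpha$ in Theorem~\ref{thm:census} and fixes all the others. So there are $120$ models with $n=1$. For $n\ge2$, dividing \eqref{eq:faces} by $2(n+1)$ gives the remaining entries of the table. The cells $C_S'$ give $960$ further models. The total is $122753$.

By Proposition~\ref{prop:walls}(3), an ample class of square $2$ on a model is $\Gamma$-equivalent to some $g-\alpha$. This class lies in $\calM$ by Lemma~\ref{lem:iota}, lies on none of the walls in Proposition~\ref{prop:walls}(2), and has clique $\{\alpha\}$. So it is ample on $F_{\{\alpha\}}$.

Likewise, a Pl\"ucker class is $\Gamma$-equivalent to $g$ or to $g'=3g-2(\alpha+\beta)$ for a $2$-clique $\{\alpha,\beta\}$. The clique of $g'$ is $\{\alpha,\beta\}$. Every $v\in L_{E_8}$ satisfies $\langle v,v\rangle\equiv\langle v,g'\rangle\bmod2$. So $q$ is divisible by $4$ on $g'^\perp\cap\NS(F)$. Hence $g'$ lies on no wall, and it is a Pl\"ucker class on $F_{\{\alpha,\beta\}}$ by Theorem~\ref{thm:torelli}(4).
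\end{proof}

For very general $X$ of type $A_3$ or $D_4$, Theorem~\ref{thm:census} and Lemma~\ref{lem:aut} give $\Bir(F)=\Gamma$. Counting roots and sublattices $A_2$ and $A_3$ gives
\[
1+12+4+1=18\qquad\text{and}\qquad 1+24+16+12=53
\]
models, respectively. Together with \cite{BFMQ}, this proves the table and the ``if'' part of Theorem~\ref{thm:range}.

\section{The remaining configurations of scrolls}\label{sec:rest}

It remains to show that $\Gamma$ has infinite index for every other scroll-generated $X$. We give two criteria, and apply them to a short list of minimal cases.

Say that $K$, or $R$ if $K=R(2)$, is \emph{escaping} if the following holds. There are an isometry $\psi$ of $\bZ g\oplus K(-1)$ preserving $\calM$ and a point $p\in\bH$ such that the points $\psi^k(p)$ are distinct and lie in $\calD$ for all large $k$. In that case a power of $\psi$ extends to an element of $\Bir(F)$. So a $\Bir(F)$-orbit meets $\calD$ in infinitely many points, and $\Gamma$ has infinite index by Proposition~\ref{prop:domain}. By Lemma~\ref{lem:restrict} and the extension principle, if $R'\prec R$ and $R'$ is escaping, then so is $R$.

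\begin{lemma}\label{lem:escape}
$K$ is escaping in each of the following situations.
\begin{enumerate}
\item There are an isotropic class $f$ with $q(f,g)>0$ and a nonzero $m\in K$ orthogonal to $f$, with the following property. If $v$ is some $s_\lambda$, or an exceptional class with $q(v,g)>0$, then either $q(v,f)>0$ or $q(v,f)=q(v,m)=0$.
\item There is a sublattice of signature $(1,1)$ without isotropic vectors whose geodesic lies in $\calD\cap\calM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take the Eichler transvection
\[
\psi(x)=x+q(x,f)m-q(x,m)f-\tfrac12q(m)q(x,f)f .
\]
It fixes $f$ and every class orthogonal to both $f$ and $m$. By the hypothesis applied to $-\delta$, an exceptional class $\delta$ with $q(\delta,f)>0$ has $q(\delta,g)>0$. So $\psi$ preserves the set of exceptional classes positive on $g$, and hence preserves $\calM$. Finally,
\[
\psi^k(g)=g+q(g,f)\bigl(km-\tfrac12k^2q(m)f\bigr),
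\]
with $q(m)<0$. For large $k$ this class is positive on every $s_\lambda$.

(2) Pell's equation gives an isometry of the sublattice that translates along the geodesic. Extend a power of it. The extension preserves $\calM$, because it preserves the geodesic.
\end{proof}

\begin{proposition}\label{prop:azyescape}
If $\lambda\cdot\mu=1$ for some $\lambda,\mu\in\Phi$, then $K$ is escaping.
\end{proposition}
\begin{proof}
Put $u=\lambda-\mu$, $f=g-u$ and $m=\lambda+\mu$. Nonzero vectors of $K$ have square at least $4$. For $\nu\in\Phi$, the inequality $(u-\nu)^2\ge4$ gives $u\cdot\nu\le3$. So $q(s_\nu,f)=12-3u\cdot\nu>0$. For an exceptional class $\delta=ag-x$ with $a>0$, we have $x^2=6a^2+2$, so $x\ne au$. Then
\[
4\le(x-au)^2=2+2a\,q(\delta,f),
\]
so $q(\delta,f)>0$. Lemma~\ref{lem:escape}(1) applies.
\end{proof}

\begin{proposition}\label{prop:minimal}
The root lattices $A_1^3$, $A_4$, $E_6$, $E_7$, $A_2\oplus A_1$ and $D_5$ are escaping.
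\end{proposition}
\begin{proof}
An exceptional class $\delta=ag-x$ in $L_R$ has $|x|^2=3a^2+1$. So $a$ is odd and $|x|^2\equiv4\bmod24$.

\emph{The first four lattices.} We use the geodesic $y=t\omega$, for $\omega\in R^\vee$ as in the table. Here $r$ is the maximum of $(\omega,\alpha)$ over the roots $\alpha$, and the last column is explained below.
\[
\begin{array}{c|c|c|c|l}
R&\omega&|\omega|^2&r&\text{congruence}\\ \hline
A_1^3&\frac12(\alpha_1+\alpha_2+\alpha_3)&3/2&1&3d\equiv12-2k^2\pmod{18}\\
E_7&\omega_7&3/2&1&3d\equiv12-2k^2\pmod{18}\\
A_4&\omega_1&4/5&1&4d\equiv4-5k^2\pmod{12}\\
E_6&\omega_3&10/3&2&10d\equiv40-3k^2\pmod{60}
\end{array}
\]
In each row $3r^2<4|\omega|^2$, so the geodesic lies in $\calD$. Also $3|\omega|^2$ is not a rational square, so its endpoints are irrational.

For an exceptional class $\delta=ag-x$, put $k=(x,\omega)\in\bZ$ and $d=|x|^2-k^2/|\omega|^2\ge0$. The projection of $\delta$ to the span of $g$ and $\omega$ is nonzero and has norm $d-1$. So $\delta^\perp$ meets the geodesic only if $d<1$. But $|x|^2\equiv4\bmod24$ gives the congruences in the table. Their right sides have least nonnegative residues at least $4$, $4$, $4$ and $13$, respectively. Hence $d\ge1$. The geodesic passes through $g$, so it lies in $\calM$, and Lemma~\ref{lem:escape}(2) applies.

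\emph{The lattice $A_2\oplus A_1$.} No norm in $A_1$ or $A_2$ is $1$ modulo $3$. So $\bH_{A_1}$ and $\bH_{A_2}$ lie in $\calM$, by Lemma~\ref{lem:restrict}. Let $\{\alpha,\beta\}$ be a clique in $A_2$ and $\gamma$ a root of $A_1$. The reflection in $g-\alpha-\beta$, a class of norm $-3$, is integral. It preserves $\bH_{A_2}$, and hence $\calM$. It maps $\bH_{A_1}$ to the geodesic
\[
y=\tfrac23(\alpha+\beta)+t\gamma,\qquad 2t^2<\tfrac13,
\]
which lies in $\calD$. Since $L_{A_1}=\langle3\rangle\oplus\langle-2\rangle$ has no isotropic vector, Lemma~\ref{lem:escape}(2) applies.

\emph{The lattice $D_5$.} In the usual coordinates, put $z=(3,1,1,1,0)$, $f=2g-z$ and $m=2\epsilon_5$. We have $\langle s_\alpha,f\rangle=12-3(\alpha,z)\ge0$. Equality holds only for $\alpha=\epsilon_1+\epsilon_i$ with $2\le i\le4$, and these roots are orthogonal to $m$. For an exceptional class $\delta=ag-x$ with $a>0$, the first four coordinates of $x-\frac a2z$ lie in $\frac12+\bZ$. So
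\[
1+x_5^2\le\bigl|x-\tfrac a2z\bigr|^2=1+a\langle\delta,f\rangle .
\]
Thus $\langle\delta,f\rangle\ge0$, and equality forces $x_5=0$. Lemma~\ref{lem:escape}(1) applies.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:range}]
By Proposition~\ref{prop:azyescape}, we may assume that $X$ has type $R$, with $R$ not among the six listed lattices. Suppose $R$ has an irreducible component other than $A_1,A_2,A_3,D_4,E_8$. By \eqref{eq:prec}, we then have $R'\prec R$ for some $R'\in\{A_4,D_5,E_6,E_7\}$. Otherwise $R$ is reducible and different from $A_1^2$. Since $A_1\prec A_2\prec A_3\prec D_4\prec E_8$, we get $A_1^3\prec R$ or $A_2\oplus A_1\prec R$. In all cases $R$ is escaping by Proposition~\ref{prop:minimal}, so $\Gamma$ has infinite index.
\end{proof}

\end{document}
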